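# Grazing dynamics, basins of attraction and the onset of chaos for a weakly dissipative bouncing ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact impact map of a ball on a sinusoidally vibrating table, with reduced amplitude $\lambda$ and coefficient of restitution $R$, is studied. For small $\lambda$ and $1-R\ge \exp(-c/\sqrt\lambda)$ it is proved that there are finitely many periodic bouncing motions, and that every motion either converges to one of them or sticks to the table. The entropy then vanishes and the basin boundaries lie in finitely many stable curves. The exponent is sharp, since a horseshoe exists for $1-R\le\exp(-30/\sqrt\lambda)$. For every $\lambda<2$, the grazing manifold is shown to attract all relative velocities below a constant times $1/\log(e/(1-R))$.

**Keywords:** non-smooth dynamics; chattering; basins of attraction; exponentially small splitting

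## 1. Introduction

A ball on a vibrating table can bounce periodically, bounce chaotically, or chatter, that is, make infinitely many impacts in finite time. Holmes [2] found horseshoes in a high-bounce approximation of this system. Periodic motions of the exact model were studied in [3, 4], and chattering in [5–7].

Okninski and Radziszewski [1] showed that near the trapping part of the grazing manifold the relative velocity obeys $w_{i+1}\approx Rw_i$, without estimating how far the attraction extends. They also computed basins of attraction numerically, identified their boundaries with stable manifolds of saddles, and reported fractalization at large velocities.

The closest global theorem known to us is due to Leine and Heimsch [8]: all motions come to rest on the table if $\lambda<2(1-R^2)/(1+R^2)$. This requires $\lambda=O(1-R)$ and concerns a regime with a single attractor. For general maps, it is a familiar idea that dissipation destroys homoclinic points once it exceeds the splitting of separatrices [9, 10], and estimates over exponentially long finite times are available [11]. These results do not determine the fate of every orbit.

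Here we determine that fate for amplitudes up to
$$\lambda\sim\frac{1}{\log^2(1/(1-R))},$$
and show that this order cannot be improved. The range contains parameters with exponentially many coexisting sinks, since a sink with $n$ table periods per flight exists whenever $2\pi n(1-R)<\lambda(1+R)$ and $\lambda$ is small [1, 3].

We borrow the embedding of near-identity maps into flows [12, 13], the covering of phase space by rational frequencies [14, 15], Lazutkin's coordinates [16], and Gelfreich's theorem on the standard map [17]. The new steps are a convergence lemma that tolerates exponentially weak dissipation and degenerate periodic points, and a reduction of the perturbation from $\lambda$ to $\lambda^2$ that is uniform in the velocity. The covering alone would give the exponent $1/4$, as in [15].

Section 2 sets up the return map. Section 3 treats a single resonance zone. Section 4 estimates the basin of the grazing manifold (Theorem 1). Section 5 contains the main result (Theorem 2) and its sharpness (Theorem 3).

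## 2. Motion with impacts: the return map

Let gravity and the driving frequency equal $1$, and let the table be at height $\Gamma\sin t$, where $\Gamma=\lambda/2<1$. In flight, the relative acceleration of the ball is $-a(t)$, with $a(t)=1-\Gamma\sin t>0$.

Suppose the ball leaves the table at time $t$ with relative velocity $w$ and returns at $t'=t+2d$ with relative speed $u$. Then
$$w=\frac1{2d}\int_t^{t'}(t'-s)a(s)\,ds,\qquad u=\frac1{2d}\int_t^{t'}(s-t)a(s)\,ds,\qquad w'=Ru. \tag{1}$$
With $m=t+d$ and $j(d)=d^{-1}\sin d-\cos d$, this reads
$$w=d-\Gamma\sin m\sin d+\Gamma j(d)\cos m,\qquad u=d-\Gamma\sin m\sin d-\Gamma j(d)\cos m. \tag{2}$$
The return map is $F(t,w)=(t',w')$, with $0<R<1$. It is the map of [1] written in the variables $t=X$, $w=(V-\lambda\cos X)/2$. The grazing manifold is the circle $w=0$.

From (1) we get $\partial w/\partial t'=u/2d$ and $\partial u/\partial t=-w/2d$. Also, $w/d$ and $u/d$ lie between $\min a$ and $\max a$. Hence $F$ is an analytic homeomorphism of the half-cylinder $\mathbb T\times[0,\infty)$, equal to the identity on $w=0$. The form $u^2dt'-w^2dt$ is closed and vanishes on $d=0$, so
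$$F^*\alpha-R^2\alpha\ \text{ is exact},\qquad \alpha=\tfrac12w^2dt. \tag{3}$$
Since $|j|\le2$,
$$w'\le R(w+4\Gamma). \tag{4}$$
Thus every orbit enters the forward invariant annulus $w\le4\Gamma/(1-R)$. Entropy will refer to this annulus.

A motion *sticks* if $w_i\to0$ and the impact times converge. The ball then stays on the table, because $a>0$.

A *barrier* is a simple closed curve $C$ that winds around the cylinder in $w>0$ and is mapped strictly below itself by some $F^q$.

**Lemma 1.** *The region below a barrier is forward invariant under $F^q$. A point of a barrier is not a limit point of any orbit, and has a neighbourhood free of periodic points.*

*Proof.* Let $U$ be the compact annulus between $w=0$ and $C$. Then $F^q(U)$ is contained in $U$ and is disjoint from $C$. A small neighbourhood $N$ of a point of $C$ satisfies $F^q(N)\subset U$ and $N\cap F^q(U)=\emptyset$. Hence $F^{kq}(N)\cap N=\emptyset$ for $k\ge2$, and every orbit visits $N$ only finitely often. ∎

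## 3. Periodic points and convergence in a resonance zone

We use the following embedding theorem [12, 13]; an explicit construction is given in [15]. Let $g$ be real analytic and bounded on a complex domain, and periodic in its first variable. Shrink the domain by a fixed amount. For small $\varepsilon$ there is a real analytic periodic vector field $Z=g+O(\varepsilon)$ whose flow $\Phi^s$ satisfies
$$\Phi^\varepsilon=\mathrm{id}+\varepsilon g+O(e^{-c/\varepsilon}).$$
The constants depend only on the bound for $g$ and the amount of shrinking.

**Lemma 2.** *For every $M\ge1$ there are $\theta,\varepsilon_0,c_*>0$ with the following property. Let $y_c\in\{0,10\}$, $0<\varepsilon\le\varepsilon_0$ and*
$$D=\{|\operatorname{Im}x|<1/M,\ |y-y_c|<5\}\subset\mathbb C^2 .$$
*Let $G$ be real analytic on $D$ and commute with $x\mapsto x+2\pi$. Assume:*

1. *$|G(x,y)-(x+\varepsilon y,y)|\le\theta\varepsilon$ on $D$.*
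2. *$G^*(P\,dx)-e^{-\gamma}P\,dx$ is exact on the real annulus $|y-y_c|\le4$. Here $P=\beta+P_0$, where $\beta\ge0$ is any constant, $P_0$ is real analytic and periodic with $|P_0|\le M$ on $D$, and $P,P_y\ge1/M$ at real points.*
3. *$\gamma\ge e^{-c_*/\varepsilon}$.*

*Then:*

*(a) Every point with $|y|\ge1$ and $|y-y_c|\le2$ lies on a closed graph over $x$, of oscillation less than $1/2$, which $G$ maps strictly below itself.*

*(b) If $y_c=0$, then $G$ has finitely many fixed points modulo $2\pi$ in $|y|\le3$, and every forward orbit that stays in $|y|\le3$ converges to one of them.*

*Proof.* The constants $c$, $C$ and those in $O(\cdot)$ depend only on $M$. We take $\theta$ small and then $\varepsilon_0\le\theta$ small. The domain shrinks slightly a finite number of times, so by Cauchy's inequality the uniform estimates also hold for derivatives.

*Step 1: a flow with the same fixed points.* Write $G=\mathrm{id}+\varepsilon g$ and let $Z$ be given by the embedding theorem. We have
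$$\Phi^\varepsilon-\mathrm{id}=\varepsilon B_ZZ,\qquad B_Z=\frac1\varepsilon\int_0^\varepsilon D\Phi^s\,ds=I+O(\varepsilon).$$
Put $\tilde Z=B_Z^{-1}g$. Then $\tilde Z-Z$, and hence $B_{\tilde Z}-B_Z$, are exponentially small. The time-$\varepsilon$ map of $\tilde Z$ differs from $G$ by $\varepsilon(B_{\tilde Z}-B_Z)\tilde Z$. Renaming $\tilde Z$ as $Z=(Z_1,Z_2)$, we obtain
$$Z=(y,0)+O(\theta),\qquad |\Phi^\varepsilon(z)-G(z)|\le C\varepsilon\eta\,|Z(z)|,\qquad \eta=e^{-c_0/\varepsilon}, \tag{5}$$
for some $c_0>0$. The zeros of $Z$ are exactly the fixed points of $G$.

Set $c_*=c_0/2$ and $\nu=\gamma/\varepsilon$. Then $\eta/\nu$ is exponentially small. Taking Jacobians in assumption 2 gives $\nu=O(1)$.

*Step 2: the flow is Hamiltonian with friction.* Write $\simeq$ for equality modulo exact forms. A map close to the identity pulls $\beta\,dx$ back to a form $\simeq\beta\,dx$, so the size of $\beta$ does not enter the errors. Any one-form of size $O(\tau)$ is $\simeq O(\tau)\,dx$, as one sees by integrating its $dy$ coefficient in $y$. Therefore
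$$\bar\alpha:=\frac1\varepsilon\int_0^\varepsilon e^{\nu s}(\Phi^s)^*(P\,dx)\,ds\simeq\bar P\,dx,\qquad \bar P=\bar\beta+P_0+O(\varepsilon),$$
with a constant $\bar\beta\ge\beta$. By assumption 2 and (5),
$$(\mathcal L_Z+\nu)\bar\alpha=\frac1\varepsilon\Big(e^\gamma(\Phi^\varepsilon)^*(P\,dx)-P\,dx\Big)\simeq O(\eta)\,dx .$$
Put $\mu=\bar P_y$, so that $d\bar\alpha=\mu\,dy\wedge dx$. Cartan's formula now gives functions $H$ and $f=\bar P+O(\eta/\nu)$, both periodic in $x$, such that
$$\mu Z_1=H_y,\qquad \mu Z_2=-H_x-\nu f,\qquad\text{and hence}\qquad dH(Z)=-\nu fZ_1. \tag{6}$$
Here $c\le\mu,f_y\le C$, $f\ge c$ and $f-\bar\beta=O(1)$.

Integrating the second equation around a horizontal circle gives $\nu\oint f\,dx=O(\theta)$. Since $\max f\le C\min f$, it follows that $\nu f=O(\theta)$ and $H_x=O(\theta)$.

*Step 3: proof of (a).* Where $|y|\ge1/2$, both $H_y$ and $Z_1$ have the sign of $y$ and are bounded away from zero. The level curve of $H$ through the given point is therefore a closed graph of slope $O(\theta)$. By (6), $\Phi^\varepsilon$ changes $H$ on this curve by at least $c\nu\varepsilon$, in the direction of decreasing $y$. By (5), replacing $\Phi^\varepsilon$ by $G$ causes an error $O(\varepsilon\eta)$, which is smaller.

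*Step 4: the fixed points.* Let $y_c=0$. The set $Z_1=0$ is an analytic graph $y=y_0(x)=O(\theta)$. If $Z_2$ vanished identically on it, (6) would give $dH=-\nu f\,dx$ along a closed curve, which is impossible. By analyticity, $Z$ has finitely many zeros modulo $2\pi$.

*Step 5: a Lyapunov function.* Lift $x$ to $\mathbb R$ and define
$$E(x,y)=H(x,y)+\nu\int_0^xf(\sigma,y_0(\sigma))\,d\sigma .$$
From (6), $dE(Z)=-\nu\,[f(x,y)-f(x,y_0(x))]\,Z_1$, and so
$$dE(Z)\le-c\nu Z_1^2,\qquad |\nabla E|\le C|Z|,\qquad E(x,y)\ge E(x,y_0(x)). \tag{7}$$

Take an orbit $z_i$ in $|y|\le3$ that does not start at a fixed point. Join its points by the path
$$z(i\varepsilon+s)=\Phi^s(z_i)+\frac s\varepsilon\big(G(z_i)-\Phi^\varepsilon(z_i)\big),\qquad0\le s\le\varepsilon .$$
By (5), $\dot z=Z(z)+O(\eta)|Z(z)|$. Write $Z(s)$ for $Z(z(s))$. Then $\dot Z=(Z_2,0)+O(\theta)|Z|$. Thus $Z(s)$ never vanishes, and for $|\tau|\le1$,
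$$Z(s+\tau)=\big(Z_1(s)+\tau Z_2(s),\ Z_2(s)\big)+O(\theta|\tau|)\,|Z(s)|. \tag{8}$$
It follows that $|Z|$ changes by a bounded factor in unit time, and that $\int_s^{s+1}|Z_1|\ge c|Z(s)|$. On every interval of length at least $1$ we therefore have
$$\int|Z|^k\,ds\le C\int|Z_1|^k\,ds,\qquad k=1,2. \tag{9}$$
Since $\eta\ll\nu$, (7) and (9) give
$$E(z(s_2))-E(z(s_1))\le-c\nu\int_{s_1}^{s_2}|Z|^2ds\qquad\text{for }s_2\ge s_1+1. \tag{10}$$

*Step 6: convergence.* We claim that $\int_0^\infty|Z|^2ds<\infty$.

Suppose first that $Z_1(s_1)=0<Z_2(s_1)$ for some $s_1$. By (8), $x(s_1+1)>x(s_1)$. By (7), the point $z(s_1)$ minimizes $E$ on its vertical line. By (10), the path cannot meet that line at any time $s\ge s_1+1$. Hence $x(s)$ is bounded below. Since $f>0$, $E$ is bounded below along the path, and (10) proves the claim.

Otherwise, (8) shows that $Z_1$ passes from positive to negative values at each of its zeros. It then has at most one zero, and so has constant sign for large $s$. Along the path,
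$$\dot H=-\nu fZ_1+O(\eta)|Z| .$$
The function $H$ is bounded, so (9) gives $\int_0^\infty|Z|\,ds<\infty$. The claim follows again.

By (8), the claim implies $Z(s)\to0$. The path is continuous and the zeros of $Z$ are finite in number modulo $2\pi$, so the path converges to one of them. ∎

## 4. Grazing dynamics

One flight changes $w$ by a relative amount $O(w)$. The approximation $w_{i+1}\approx Rw_i$ by itself therefore yields attraction only for $w\lesssim1-R$. The basin is in fact much larger.

**Theorem 1.** *For every $\lambda_1<2$ there is $c_1>0$ such that the following holds for $0<\lambda\le\lambda_1$ and $0<R<1$. Every point with*
$$0<w\le\frac{c_1}{\log(e/(1-R))}$$
*lies on a barrier. The motion starting from it sticks, and $w_{i+1}/w_i\to R$.*

*Proof.* Constants here depend only on $\lambda_1$. Expanding (1), with $\dot a=da/dt$, gives
$$w=a(t)d+\tfrac23\dot a(t)d^2+O(d^3),\qquad u=a(t)d+\tfrac43\dot a(t)d^2+O(d^3).$$
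Consequently $u\,a(t')^{-1/3}=w\,a(t)^{-1/3}(1+O(w^2))$. Introduce coordinates of Lazutkin's type,
$$x=k\int_0^ta^{2/3}ds,\qquad \xi=2k\,w\,a^{-1/3},\qquad k=2\pi\Big/\int_0^{2\pi}a^{2/3}ds .$$
In a fixed complex neighbourhood of $\xi=0$ the map becomes
$$x'=x+\xi+O(\xi^2),\qquad \xi'=R\,\xi\,(1+O(\xi^2)), \tag{11}$$
and $\alpha$ is a constant multiple of $\xi^2dx$.

Consider a point with $0<\xi=\xi_0\le\xi_1:=c/\log(e/(1-R))$, where $c$ is small. If $1-R\ge C\xi_0^2$ with $C$ large, (11) shows that the circle $\xi=\xi_0$ is a barrier.

Otherwise put $\varepsilon=\xi_0/10$ and $y=\xi/\varepsilon$. Then $F=(x+\varepsilon y,y)+O(\varepsilon^2)$. Lemma 2 applies with $y_c=10$, $P=y^2$ and $\gamma=-2\log R\ge1-R$; its assumption 3 holds by the choice of $\xi_1$. Part (a) gives a barrier through the point.

In both cases the barrier has $q=1$ and lies in $\xi\le2\xi_0$. An orbit starting with $\xi\le\xi_1/2$ therefore stays in $\xi\le\xi_1$. By Lemma 1 it has no limit point with $\xi>0$, so $\xi_i\to0$. Now (11) gives $\xi_{i+1}/\xi_i\to R$, and the flight times have a finite sum. Since $w$ and $\xi$ are comparable, the theorem follows. ∎

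## 5. Basins of attraction

### 5.1 An integrable approximation

Fix an integer $n\ge0$ and put $r=w-\pi n$. Define
$$H_n=H_n^0(w)+\Gamma A(w)\sin t,\qquad H_n^0=\tfrac23w^3-\pi nw^2,\qquad A=2r(1-w\cot w).$$
The function $H_n$ is a first integral of the vector field
$$\dot t=2r+\Gamma\frac{A'(w)}w\sin t,\qquad \dot w=-\Gamma\frac{A(w)}w\cos t. \tag{12}$$
Since $A=2r-2w\,r\cot r$, the functions $A/w$ and $A'/w$ are analytic and bounded for complex $|r|\le3$. The bound is uniform in $n$, including $n=0$.

Let $\Psi$ be the time-one map of (12), and put
$$S=A(w)\int_0^1\sin(t+2rs)\,ds=2wj(w)\sin(t+w).$$
The variational equations show that the coefficient of $\Gamma$ in $\Psi$ is $w^{-1}(S_w-2S_t,\,-S_t)$. As $(wj)'=w\sin w$, this equals
$$\big(2\sin w\sin(t+w)-2j(w)\cos(t+w),\ \ -2j(w)\cos(t+w)\big).$$
By (2), the same expression is the coefficient of $\Gamma$ in $(t',u)$. Therefore
$$F=\Psi+\big(2\pi n,\,-(1-R)u\big)+O(\Gamma^2), \tag{13}$$
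uniformly in $n$, for $|r|\le2$ and $|\operatorname{Im}t|\le1$.

Next we straighten the flow away from the main resonances. Take a real point $(t_0,w_0)$ and choose $n$ so that $\rho=|w_0-\pi n|\le\pi/2$. Suppose that
$$\rho\ge L\sqrt\Gamma,\qquad(1-R)w_0\le4\Gamma,$$
where $L$ is large and $\Gamma$ is small. The constants below do not depend on $L$. Note that $w_0\ge\rho$.

On the disc $|w-w_0|<\rho/4$, the derivative $dH_n^0/dw=2rw$ has modulus comparable to $\rho w_0$, while $A=O(w_0)$. Apply the implicit function theorem in the variable $(w-w_0)/\rho$. It shows that the equation $H_n^0(J)=H_n(t,w)$ defines
$$J=w+O(\Gamma/\rho)\qquad\text{for }|w-w_0|<c\rho .$$
On a level curve of $J$ we have $\dot t=2(J-\pi n)(1+O(\Gamma/\rho^2))$. Integrating along such curves, set
$$\omega=2\pi\Big/\int_0^{2\pi}\frac{dt}{\dot t},\qquad \varphi=\omega\int_0^t\frac{dt}{\dot t}.$$
On a complex domain of fixed size in the scaled variables,
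$$(\varphi,\ \omega/\rho)=(t,\ 2r/\rho)+O(L^{-2}). \tag{14}$$
So $(\varphi,\omega)$ are coordinates, and in them (12) reads $\dot\varphi=\omega$, $\dot\omega=0$.

Let $\omega_0$ be the value of $\omega$ at the chosen point, and put $\delta=\Gamma^2+(1-R)w_0$. Note that $\delta\ll\rho$. By (13) and (14), for $|\operatorname{Im}\varphi|<1/2$ and $|\omega-\omega_0|<c\rho$ the map $F$ has the form
$$\varphi'=\varphi+2\pi n+\omega+O(\delta/\rho),\qquad \omega'=\omega+O(\delta). \tag{15}$$
At real points $\partial\omega/\partial w\ge1$ and $u\ge w_0/2$, so we also have
$$\omega'-\omega\le C\Gamma^2-\tfrac12(1-R)w_0. \tag{16}$$

### 5.2 The fate of all motions

By a *basin* we mean the set of points that stick, or the set of points that converge to a given periodic orbit.

**Theorem 2.** *There are $\lambda_0,c_2>0$ such that, if $0<\lambda\le\lambda_0$, $0<R<1$ and*
$$1-R\ge\exp(-c_2/\sqrt\lambda),$$
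*then:*

*(a) $F$ has finitely many periodic orbits in $w>0$, and every motion either sticks or converges to one of them.*

*(b) The topological entropy of $F$ is zero.*

*(c) All basin boundaries lie in the finitely many strong stable curves of those periodic points in $w>0$ that have a multiplier of modulus at least $1$. In particular, their Hausdorff dimension is at most one.*

*Proof.* We first establish an alternative for every point $z_*=(t_0,w_0)$ with $w_0>0$:

> Either $z_*$ lies on a barrier, or it lies strictly between two barriers with the same $q$. In the second case, every forward $F^q$-orbit that stays between them converges to one of finitely many fixed points of $F^q$.

Take $\theta,\varepsilon_0,c_*$ from Lemma 2 with $M=10$. Choose $L_1$ large, then $L\gg L_1$, and finally $\lambda_0$ and $c_2$ small. In each use of Lemma 2 below, $\varepsilon$ is a fixed multiple of $\sqrt\Gamma$ and $\gamma=-2q\log R\ge1-R$. Assumption 3 of the lemma therefore holds. Define $n$ and $\rho$ as in Section 5.1. In each case we assume that the earlier ones do not apply.

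*Case 1: $(1-R)w_0>4\Gamma$.* By (4), the circle $w=w_0$ is a barrier.

*Case 2: $n=0$ and $\rho<L\sqrt\Gamma$.* We have
$$w_0\log(e/(1-R))\le L(\sqrt\Gamma+c_2),$$
which is small. Theorem 1 with $\lambda_1=1$ gives a barrier through $z_*$.

*Case 3: $n\ge1$ and $\rho<L\sqrt\Gamma$.* Put
$$\varepsilon=2L\sqrt\Gamma,\qquad x=t,\qquad y=2r/\varepsilon,\qquad G=F-(2\pi n,0).$$
By (2) and $(1-R)w_0\le4\Gamma$,
$$x'-x-\varepsilon y=O(\Gamma),\qquad y'-y=O(\Gamma/\varepsilon)=\varepsilon\,O(L^{-2}).$$
This is assumption 1. Assumption 2 follows from (3), with
$$P=\frac{w^2}{\pi n\varepsilon}=\frac{\pi n}\varepsilon+y+\frac{\varepsilon y^2}{4\pi n}.$$
The point $z_*$ has $|y|<1$. Lemma 2(a) gives barriers near $y=\pm2$, and Lemma 2(b) gives the second alternative.

*Case 4: $\rho\ge L\sqrt\Gamma$ and $(1-R)w_0>2C\Gamma^2$, with $C$ from (16).* The curve $\omega=\omega_0$ is a barrier.

*Case 5: $\rho\ge L\sqrt\Gamma$ and $(1-R)w_0\le2C\Gamma^2$.* Now $\delta=O(\Gamma^2)$. Put $\varepsilon=L_1\sqrt\Gamma$. Dirichlet's theorem gives integers $p$ and $1\le q\le2\pi/\varepsilon$ with $|q\omega_0-2\pi p|<\varepsilon$. Set
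$$x=\varphi,\qquad y=\frac{q\omega-2\pi p}{\varepsilon},\qquad G=F^q-\big(2\pi(nq+p),\,0\big).$$
Then $z_*$ has $|y|<1$.

On $D$ we have $|\omega-\omega_0|<6\varepsilon/q\ll\rho$ and $q|\operatorname{Im}\omega|<5\varepsilon$. By induction, the first $q$ iterates stay in the domain of (15), and the $k$-th satisfies
$$\omega_k=\omega+O(k\delta),\qquad \varphi_k=\varphi+k(2\pi n+\omega)+O(k^2\delta+k\delta/\rho).$$
Taking $k=q$ gives
$$x'-x-\varepsilon y=O(\Gamma),\qquad y'-y=O(q^2\delta/\varepsilon)=\varepsilon\,O(L_1^{-4}).$$
This is assumption 1.

For assumption 2, let $N=2q/(\varepsilon w_0)$. By (14),
$$N\,d\alpha=\mu\,dy\wedge dx,\qquad \mu=\frac w{w_0}\big(1+O(L^{-2})\big).$$
Thus $|\mu|\le2$ on $D$ and $\mu\ge1/2$ at real points. The form $N\alpha$ differs by an exact form from $P\,dx$, where
$$P=\beta+\int_0^y\mu\,dy,\qquad \beta=\frac N{2\pi}\oint_{y=0}\alpha\ \ge\ \frac{Nw_0^2}4\ \ge\ \frac L{2L_1}.$$
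Hence $P\ge1$ when $L\ge22L_1$, and (3) gives assumption 2. We conclude as in Case 3. The alternative is proved.

*Proof of (a).* Every orbit is bounded. If it has no limit point in $w>0$, then $w_i\to0$ and it sticks by Theorem 1.

Otherwise let $z_*$ be such a limit point. By Lemma 1 the second alternative holds at $z_*$. The orbit splits into $q$ orbits of $F^q$, and one of these accumulates at $z_*$. Once below the upper barrier, it stays below. It never reaches the region below the lower barrier, because it could not return from there. So it eventually stays between the barriers and converges to a fixed point of $F^q$.

By (4) and Theorem 1, the periodic points in $w>0$ lie in a compact subset of $w>0$. A periodic point between two barriers as above has its whole $F^q$-orbit between them, so it is one of the finitely many fixed points. Together with Lemma 1, this shows that every point of $w>0$ has a neighbourhood containing finitely many periodic points. Compactness completes the proof of (a).

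*Proof of (b).* By (a), every recurrent point is periodic or lies on the circle of fixed points $w=0$. Hence every ergodic invariant measure is carried by a periodic orbit. The variational principle [19] gives zero entropy.

*Proof of (c).* The sticking basin is open by Theorem 1. By (3), the multipliers of a point of period $k$ in $w>0$ have product $R^{2k}<1$. If both lie inside the unit circle, its basin is open.

Otherwise they are real, with $|\mu_1|<1\le|\mu_2|$, and the point has a smooth immersed strong stable curve [18]. If $|\mu_2|>1$, this curve is its whole stable set.

If $|\mu_2|=1$, project along the strong stable foliation onto a centre manifold [18]. There $F^{2k}$ is an increasing interval map, and its fixed point is isolated by (a). Each side of the fixed point is therefore either attracted or repelled. It follows that the stable set, with the strong stable curve removed, is open.

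Thus every point outside these curves is an interior point of its own basin, and lies on no basin boundary. ∎

### 5.3 The onset of chaos

**Theorem 3.** *If $\lambda>0$ is small enough and $0<1-R\le\exp(-30/\sqrt\lambda)$, then an iterate of $F$ has a transverse homoclinic point. Hence $F$ has a horseshoe and positive entropy.*

*Proof.* Let $K=2\lambda=4\Gamma$, $h=\sqrt K$ and $n=\lceil e^{21/h}\rceil$. Since $30\sqrt2>42$,
$$\delta:=\frac1n+(1-R)n=O(e^{-21/h}).$$
For bounded $w-\pi n$, equations (2) give
$$w=d-\Gamma\cos t+O(1/n),\qquad u=d+\Gamma\cos t'+O(1/n).$$
In the coordinates $x=t+\pi/2$ and $y=2(w-\Gamma\cos t-\pi n)$, the map $F$ is therefore $O(\delta)$-close, on bounded complex sets, to the standard map
$$S_K:\quad y'=y+K\sin x,\qquad x'=x+y' .$$

Gelfreich [17] proved that, as $K\to0$, the separatrices of the saddle of $S_K$ meet on the line $x=\pi$ at the angle
$$\frac\pi K\,e^{-\pi^2/\sqrt K}\,\big(1118.82\ldots+o(1)\big).$$

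Use the variables $(x,y/h)$ and let $\ell=\lfloor1/h\rfloor$. In a complex neighbourhood of the pendulum separatrix, $S_K^\ell$ is $O(h)$-close to the time-one map of $\ddot x=\sin x$, and $F^\ell=S_K^\ell+O(\delta/h^2)$.

Compact arcs of the invariant manifolds of a hyperbolic point depend smoothly on the map. For both maps, the first stable and unstable arcs over $|x-\pi|\le1$ are thus graphs with uniformly bounded $C^2$ norm. Let $\Delta$ and $\tilde\Delta$ be the differences of these graphs for $S_K^\ell$ and $F^\ell$. With $b=e^{-10/h}$, and since $\pi^2<10$,
$$\Delta(\pi)=0,\qquad|\Delta'(\pi)|\ge b,\qquad|\Delta''|\le C,\qquad\|\tilde\Delta-\Delta\|_{C^1}=O(\delta/h^2)=o(b^2).$$
On the interval $|x-\pi|\le b/2C$ we have $|\Delta'|\ge b/2$. At its ends, $\Delta$ takes values of opposite signs and of modulus at least $b^2/4C$. Hence $\tilde\Delta$ has a simple zero, which is a transverse homoclinic point. The Smale–Birkhoff theorem [19] gives the horseshoe. ∎

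## 6. Discussion

Let $R_c(\lambda)$ be the infimum of the values of $R$ for which $F$ has positive entropy. Theorems 2 and 3 show that, for small $\lambda$,
$$\frac{c_2}{\sqrt\lambda}\ \le\ \log\frac1{1-R_c(\lambda)}\ \le\ \frac{30}{\sqrt\lambda}.$$
Throughout the range of Theorem 2, the description of basin boundaries by stable manifolds, found numerically in [1], is rigorous. These boundaries may be strongly folded, but their Hausdorff dimension cannot exceed one. Theorem 1 turns the local approximation of [1] into an attraction theorem on a strip whose width shrinks only logarithmically as $R\to1$.

The constants $\lambda_0$, $c_1$ and $c_2$ have not been computed. We therefore make no claim about the particular parameters $R=0.85$, $\lambda=0.6,\,0.9,\,1.2$ used for the basin figures of [1].

Several questions remain open. The size of the splitting suggests that $\sqrt{2\lambda}\,\log(1/(1-R_c))\to\pi^2$, but we have not proved this. We do not know whether the logarithm in Theorem 1 is optimal. Finally, for $\lambda\ge2$ the grazing manifold has critical points, and the coordinates of Section 4 are singular there.

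## References

1. A. Okninski, B. Radziszewski, Grazing dynamics and dependence on initial conditions in certain systems with impacts, arXiv:0706.0257.
2. P. J. Holmes, The dynamics of repeated impacts with a sinusoidally vibrating table, J. Sound Vib. 84 (1982) 173–189.
3. A. C. J. Luo, R. P. S. Han, The dynamics of a bouncing ball with a sinusoidally vibrating table revisited, Nonlinear Dyn. 10 (1996) 1–18.
4. J. J. Barroso, M. V. Carneiro, E. E. N. Macau, Bouncing ball problem: stability of the periodic modes, Phys. Rev. E 79 (2009) 026206.
5. J. M. Luck, A. Mehta, Bouncing ball with a finite restitution: chattering, locking, and chaos, Phys. Rev. E 48 (1993) 3988–3997.
6. C. Budd, F. Dux, Chattering and related behaviour in impact oscillators, Phil. Trans. R. Soc. A 347 (1994) 365–389.
7. A. B. Nordmark, P. T. Piiroinen, Simulation and stability analysis of impacting systems with complete chattering, Nonlinear Dyn. 58 (2009) 85–106.
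8. R. I. Leine, T. F. Heimsch, Global uniform symptotic attractive stability of the non-autonomous bouncing ball system, Physica D 241 (2012) 2029–2041.
9. P. Holmes, J. Marsden, J. Scheurle, Exponentially small splittings of separatrices with applications to KAM theory and degenerate bifurcations, Contemp. Math. 81 (1988) 213–244.
10. C. Simó, A. Vieiro, Planar radial weakly dissipative diffeomorphisms, Chaos 20 (2010) 043138.
11. A. Celletti, C. Lhotka, Stability of nearly-integrable systems with dissipation, arXiv:1202.2443.
12. A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984) 133–139.
13. G. Benettin, A. Giorgilli, On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms, J. Stat. Phys. 74 (1994) 1117–1143.
14. P. Lochak, A. I. Neishtadt, Estimates of stability time for nearly integrable systems with a quasiconvex Hamiltonian, Chaos 2 (1992) 495–499.
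15. V. Gelfreich, A. Vieiro, Nekhoroshev theory and discrete averaging, arXiv:2411.02190.
16. V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, Math. USSR Izv. 7 (1973) 185–214.
17. V. G. Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, Commun. Math. Phys. 201 (1999) 155–216.
18. M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
19. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
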